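\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=0.9in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\Ws}{\mathcal W}
\newcommand{\Ar}{\mathbb A}
\newcommand{\WW}{\mathbb W}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Ev}{\mathsf{Ev}}
\newcommand{\Od}{\mathsf{Od}}
\newcommand{\vv}{\mathsf v}
\newcommand{\ee}{\mathbf e}

\begin{document}
\title{Optimal multilevel Monte Carlo for barrier, lookback and exit-time problems of multi-dimensional SDEs without L\'evy areas}
\author{Claude}
\date{Autonomous unpublished manuscript}
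\maketitle

\begin{abstract}
Many financial derivatives depend on the running maximum of a diffusion, or on whether it has left a domain. For scalar stochastic differential equations (SDEs), multilevel Monte Carlo prices such contracts with root-mean-square error $\varepsilon$ at cost $\mathcal O(\varepsilon^{-2})$. For systems with non-commutative noise this has been an open problem. We construct an unbiased estimator with finite variance and finite expected cost for lookback, barrier, digital and exit-time functionals of such systems. The coefficients may grow superlinearly, and non-degeneracy is required only at a barrier. The estimator replaces the antithetic swap by a continuous symmetry of the Gaussian measure: a divergence-free vector field that converts the missing L\'evy areas into a small displacement of the Brownian path. The same field determines the order of convergence in law of the Milstein scheme without L\'evy areas. Up to an arbitrarily small loss, its Wasserstein order is $1$ at the terminal time and $3/4$ on path space, and neither exponent can be improved.
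\end{abstract}

\section{Introduction}
The object of this paper is the It\^o equation
\begin{equation}\label{sde}
\mathrm dX(t)=\mu(X(t))\dd t+\sigma(X(t))\dd W(t),\quad t\in[0,1],\qquad X(0)=x_0\in\R^d,
\end{equation}
driven by an $m$-dimensional Brownian motion $W$. The coefficients may grow superlinearly, the columns $\sigma_j$ of $\sigma$ need not commute, and $\sigma\sigma^{T}$ may be singular. We want to compute $\E[P]$ for payoffs that monitor the path continuously, such as
\[
P=\Big(\max_{t\le1}X^1(t)-X^2(1)\Big)^+\,\mathbf 1\Big\{\max_{t\le1}X^2(t)<b_2,\ \max_{t\le1}X^3(t)<b_3\Big\}.
\]

With exact samples of $P$, a root-mean-square error $\varepsilon$ would cost $\mathcal O(\varepsilon^{-2})$. The multilevel Monte Carlo (MLMC) method \cite{G08} reaches this order with approximate samples if the variance of the level corrections decays faster than their cost grows. For scalar SDEs the Milstein scheme achieves this for lookback, barrier and digital options \cite{G08b,GDR}; see \cite{DK} for barriers with non-Lipschitz coefficients. For systems the Milstein scheme needs L\'evy areas, and without them the strong order is $1/2$ \cite{CC}. The antithetic estimator of Giles and Szpruch \cite{GS14} nevertheless gives the cost $\mathcal O(\varepsilon^{-2})$ for piecewise smooth European and Asian payoffs. Pang and Wang \cite{PW} extended it to superlinear coefficients, for $C_b^2$ functions of the terminal value.

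What happens when the payoff involves a maximum or an exit time? Giles, Debrabant and R\"o{\ss}ler \cite{GDR} state the construction and analysis of good estimators for lookback, barrier and digital options of general systems as an open problem. The Euler scheme gives level variances of order almost $h$ for lookbacks and almost $h^{1/2}$ for barriers \cite{GHM}, which is not enough. A treatment based on sub-sampled areas is proposed in \cite{GS13}. For exit times, the cost was reduced from $\mathcal O(\varepsilon^{-3}|\log\varepsilon|^{1/2})$ \cite{HMRSY} to $\mathcal O(\varepsilon^{-2}|\log\varepsilon|^{3})$ \cite{GB}. Digital options are treated by path branching in \cite{GH}, under hypotheses verified there for elliptic equations. The recent exact samplers of \cite{BJL} require uniform ellipticity and bounded coefficients.

A related question is whether the order $1/2$ is a property of the scheme or only of the usual coupling. For scalar elliptic equations, the Euler scheme has Wasserstein order at least $2/3$, up to a small loss, on path space \cite{AJK}. For degenerate systems its order can be $1/2$ \cite{D15,FL}. Order one is available for Milstein-type schemes under non-degeneracy conditions \cite{CMT,D14,D15}. Without such conditions, Flint and Lyons \cite{FL} obtain almost order one for a scheme that draws additional Gaussian variables to imitate the areas. These results leave open the order, for degenerate systems, of the scheme used in \cite{GS14,PW}, which simply omits the areas.

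We answer both questions with one construction. We join the coarse and the fine scheme by a family $Y^\theta$, $\theta\in[0,1]$, in which $\theta$ multiplies the areas seen by the fine scheme. The derivative $\partial_\theta Y^\theta$ has size $h^{1/2}$. We then find a vector field $u$ on the space of Brownian increments that preserves the Gaussian measure and reproduces most of this derivative. For a block length $\tau$ of our choice,
\begin{equation}\label{intro}
\partial_\theta Y^\theta-D_uY^\theta\quad\text{has size}\quad (h\tau)^{1/2}+h\tau^{-1/2},
\end{equation}
and the second term is absent at the terminal time. Derivatives along $u$ have mean zero, so they serve as control variates. The choice $\tau=h^{1/2}$ gives the exponent $3/4$.

The contributions are the following.
\begin{itemize}
\item We give an unbiased estimator with finite variance and finite expected cost, hence complexity $\mathcal O(\varepsilon^{-2})$, for Lipschitz functions of terminal values, time averages and finitely many running maxima. The payoff may be knocked out at several curved barriers (Theorem \ref{main}). Exit-time problems follow (Corollary \ref{exit}).
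\item We prove that the Milstein scheme without L\'evy areas has Wasserstein order $3/4$ on path space and $1$ at the terminal time, up to an arbitrarily small loss and without any non-degeneracy. Both exponents are sharp (Theorem \ref{wass}).
\end{itemize}

Several ingredients come from earlier work. The passage through dyadic scales is modelled on the Koml\'os--Major--Tusn\'ady construction \cite{KMT}, which Davie \cite{D14} applied to L\'evy areas. Measure-preserving changes of the driving noise appear in \cite{CMT}, and control variates from integration by parts in \cite{AC}. We also use random levels \cite{McL,RG}, payoff smoothing \cite{GNR}, extra refinement of samples near a discontinuity \cite{EHM,HST}, and local refinement near a Brownian extremum \cite{CHH}. The new ingredient is the field $u$ with the estimate \eqref{intro}.

Section \ref{s2} recalls the multilevel idea and the Gaussian calculus we need. Section \ref{s3} contains the setting, the estimator and the main result. Section \ref{s4} treats convergence in law, and Section \ref{s5} the variance and the cost. Examples and conclusions follow, and the proofs of four lemmas are in the Appendix.

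\section{MLMC and Gaussian symmetries revisited}\label{s2}
We write $|\cdot|$ for Euclidean norms, $\|\cdot\|_q$ for $L^q(\Omega)$ norms, $\|\cdot\|_\infty$ for the supremum over time, and $\ee_l$ for unit vectors. The class $C^r_{\rm pol}$ consists of the $C^r$ functions whose derivatives of order at most $r$ grow polynomially. On level $\ell\ge0$ we put $h=2^{-\ell}$, $N=2^\ell$, $t_k=kh$ and $I_k=[t_k,t_{k+1}]$. The $\sigma$-field generated by $W$ up to time $t_k$ is $\F_k$. The increment of $W$ over an interval $B$ is $W_B$, and $\Delta W_k=W_{I_k}$. Constants $C$ never depend on $\ell$.

For random variables $V$, we write $V\prec\rho$, or $V=\mathcal O_\prec(\rho)$, if
\[
\|V\|_q\le C_{q,\kappa}\,h^{-\kappa}\rho\qquad\text{for all }q\ge1,\ \kappa>0,
\]
uniformly in $\ell$ and in any other indices. An event is \emph{negligible} if its probability is $\mathcal O(h^q)$ for every $q$. If $V\prec\rho$, then $\{|V|>h^{-\kappa}\rho\}$ is negligible. Bounds of this type multiply. They are preserved by conditional expectation, by factors polynomial in $\ell$, and by maxima over at most $h^{-C}$ indices. By Burkholder's inequality, a sum of $n$ martingale differences that are $\prec\rho$ is $\prec n^{1/2}\rho$. A term that is $\prec h^{-C}$ and vanishes outside a negligible event is $\prec h^q$ for every $q$; we drop such terms.

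For a dyadic interval $C$ with halves $C^-,C^+$, let $Z_C=|C|^{-1/2}(W_{C^-}-W_{C^+})$. Let $\Lambda_C$ be the tent function on $C$ of height $|C|^{1/2}/2$. The $Z_C$ and $W(1)$ are independent standard Gaussian vectors, and $W(t)=tW(1)+\sum_CZ_C\Lambda_C(t)$. The Brownian bridge on $I_k$ is $\beta_k=\sum_{C\subset I_k}Z_C\Lambda_C$. On level $\ell$, the vector $\xi$ collects $W(1)$ and the $Z_C$ with $|C|\ge h$. It determines the increments over all half steps. We write $\partial_C^l$ for the derivative with respect to $Z_C^l$, and also for the corresponding constant vector field.

For a vector field $v(\xi)$, put $D_vF=v\cdot\nabla F$ and $\delta(v)=\xi\cdot v-\operatorname{div}v$. Gaussian integration by parts gives $\E\,\delta(v)=0$. The next lemma is the classical way of producing divergence-free fields from antisymmetric tensors.

\begin{lemma}\label{diamond}
Let $v,w$ be smooth fields with polynomially growing derivatives, and set
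\[
v\diamond w=\delta(v)\,w-\delta(w)\,v+D_wv-D_vw .
\]
For smooth $F$,
\begin{equation}\label{dia}
D_{v\diamond w}F=\delta\big((D_wF)\,v\big)-\delta\big((D_vF)\,w\big).
\end{equation}
Moreover, $\E[D_{v\diamond w}F]=0$ for every locally Lipschitz $F$ whose gradient grows polynomially.
\end{lemma}
\begin{proof}
Use $\delta(fv)=f\delta(v)-D_vf$ and $(D_wv-D_vw)\cdot\nabla F=D_wD_vF-D_vD_wF$ to get \eqref{dia}. Then take expectations, after mollifying $F$.
\end{proof}

MLMC estimates the differences $\E P_{\ell+1}-\E P_\ell$ between consecutive approximations. Suppose that $F^\theta(\xi)$ is locally Lipschitz in $(\theta,\xi)$ with polynomially growing gradient. Suppose also that, for each $\theta$, $u$ is a sum of fields as in Lemma \ref{diamond}. We denote by $\dot F^\theta$ the right derivative of $r\mapsto F^{\theta+r}(\xi-ru(\xi))$ at $r=0$. It equals $\partial_\theta F^\theta-D_uF^\theta$ almost everywhere, so
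\begin{equation}\label{ftc}
\E F^{\theta}-\E F^0=\int_0^\theta\E\dot F^{r}\dd r .
\end{equation}
If $F^\theta$ also depends on the finer coefficients $Z_C$, we apply this conditionally on them.

\section{Optimal MLMC for path-dependent payoffs}\label{s3}
\subsection{Settings and the modified Milstein scheme}
\begin{assumption}\label{A1}
The coefficients $\mu$ and $\sigma$ belong to $C^3_{\rm pol}$. For every $q\ge1$ there is $C_q$ such that
\[
2\langle x-y,\mu(x)-\mu(y)\rangle+q\,|\sigma(x)-\sigma(y)|^2\le C_q|x-y|^2,\qquad x,y\in\R^d .
\]
\end{assumption}
This is the coupled monotonicity condition of \cite{PW}, imposed here for all $q$ and with more smoothness. It implies $2\langle x,\mu(x)\rangle+q|\sigma(x)|^2\le C_q(1+|x|^2)$ for all $q$. Hence \eqref{sde} has a unique solution, and $\|X\|_\infty$ has all moments \cite{Mao}.

Put $g_{ij}=(\nabla\sigma_j)\sigma_i$, and $g(x)[Q]=\sum_{i,j}g_{ij}(x)Q^{ij}$ for an $m\times m$ matrix $Q$. Choose $\gamma\ge1$ such that $\mu,\sigma,g$ and their first derivatives are bounded by $C(1+|x|)^\gamma$. With $R=h^{-1/(6\gamma)}$, define
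\[
\mathscr P(x)=x\quad(|x|\le R),\qquad \mathscr P(x)=\Big(2R-\frac{R^2}{|x|}\Big)\frac{x}{|x|}\quad(|x|>R).
\]
This map is $C^1$, $1$-Lipschitz and bounded by $2R$. Let $W_k^-,W_k^+$ be the increments over the halves of $I_k$, and set
\begin{gather*}
\Pi_k=\tfrac12(\Delta W_k\otimes\Delta W_k-hI),\\
L_k=\tfrac12(W_k^-\otimes W_k^+-W_k^+\otimes W_k^-)=\tfrac{\sqrt h}4(Z_{I_k}\otimes\Delta W_k-\Delta W_k\otimes Z_{I_k}).
\end{gather*}
For $\theta\in[0,1]$, put $Q_k=\Pi_k+\theta L_k$ and define $Y_k=Y_k^{\ell,\theta}$ by $Y_0=x_0$ and
\begin{equation}\label{chain}
Y_{k+1}=\Phi_k(Y_k):=y_k+\mu(y_k)h+\sigma(y_k)\Delta W_k+g(y_k)[Q_k],\qquad y_k=\mathscr P(Y_k).
\end{equation}
Thus $Y^{\ell,0}$ is a projected Milstein scheme without L\'evy areas, of the type studied in \cite{PW}. We will see that $Y^{\ell,1}$ is within about $h$ of the next finer scheme $Y^{\ell+1,0}$.

The payoff observes $X$ through a map $\psi=(\psi_1,\dots,\psi_K)\in C^2_{\rm pol}$. The volatility of $\psi_i(X)$ is given by $\vv_i=(\nabla\psi_i)\sigma$. For a continuous path $z$ in $\R^K$, let
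\[
S(z)=\Big(z(1),\ \int_0^1z(t)\dd t,\ \max_tz_1(t),\dots,\max_tz_K(t)\Big),\qquad S_*=S(\psi(X)).
\]
Minima are obtained by including $-\psi_i$ among the observables.

\begin{assumption}\label{A2}
The payoff is $P=F(S_*)$ with $F=\phi\,\mathbf 1\{H<0\}$, where $\phi,H:\R^{3K}\to\R$ are Lipschitz. For every $a<1$,
\begin{equation}\label{small}
\Pp(|H(S_*)|\le r)\le C_a\,r^a,\qquad 0<r\le1 .
\end{equation}
\end{assumption}
For lookback and Asian payoffs take $H\equiv-1$, so that \eqref{small} is automatic. For barriers, $H$ is the largest of some of the running maxima. The next lemma then gives \eqref{small} whenever the noise is transversal to each barrier, and it also covers digital options.

\begin{lemma}\label{ball}
Let Assumption \ref{A1} hold. Suppose that $\psi_i(x_0)<0$ and that, for some $c,\gamma'>0$,
\begin{equation}\label{trans}
|\psi_i(x)|+|\vv_i(x)|\ge c(1+|x|)^{-\gamma'},\qquad x\in\R^d .
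\end{equation}
Then for every $a<1$, uniformly in $T\in(0,1]$ and $r\in(0,1]$,
\[
\Pp\big(|\psi_i(X(T))|\le r\big)+\Pp\Big(\big|\max_{t\le T}\psi_i(X(t))\big|\le r\Big)\le C_ar^a .
\]
\end{lemma}
The proof is in Appendix \ref{appC}.

\subsection{The multilevel estimator and main result}
We first discretize $S$. Put $r_\ell=h^{0.49}$ and $h'=2^{-\lceil5\ell/4\rceil}$. Let $\tilde\vv_i=(1-h^{1/8}/|\vv_i|)^+\vv_i$, which is $0$ where $\vv_i=0$. Let $\bar\psi$ be the piecewise linear interpolant of the values $\psi(Y_k)$. The vector $S_\ell^\theta\in\R^{3K}$ has entries $\psi(Y_N)$, $h\sum_{k<N}\psi(Y_k)$ and
\begin{equation}\label{maxdef}
\max_{k<N}\ \max_{t\in I_k\cap h'\mathbb Z}\Big\{\bar\psi_i(t)+\big[\langle\tilde\vv_i(Y_k),\beta_k(t)\rangle\big]_{r_\ell}\Big\},\qquad i\le K,
\end{equation}
where $[\,\cdot\,]_r$ is truncation to $[-r,r]$. Call step $k$ \emph{active} if, for some $i$,
\begin{equation}\label{active}
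|\vv_i(Y_k)|\ge h^{1/8}\quad\text{and}\quad \psi_i(Y_k)\vee\psi_i(Y_{k+1})+r_\ell\ge\max_n\psi_i(Y_n).
\end{equation}
The interior points of the other steps do not affect \eqref{maxdef}, even after a small change of $(\theta,\xi)$. So the bridges need to be sampled only on active steps.

Let $u$ be the explicit field of Section \ref{field}, with the block length \eqref{tau}. The map $(\theta,\xi)\mapsto S_\ell^\theta$ is a composition of $C^1$ maps, maxima, truncations and the shrinkage $\vv_i\mapsto\tilde\vv_i$. Its one-sided derivative $\dot S^\theta_\ell$ is therefore computed by the chain rule.

Let $\Theta$ and $U$ be uniform on $[0,1]$, and let $\zeta$ be standard Gaussian in $\R^{3K}$. They are independent of each other and of $W$. With $\eta_\ell=h^{5/8}$, put $P_\ell=F(S^0_\ell+\eta_\ell\zeta)$ and
\begin{equation}\label{Delta}
\Delta_\ell=P_{\ell+1}-F(S_\ell^1+\eta_\ell\zeta)+\big(F(S^\Theta_\ell+\eta_\ell\zeta)-F(S^\Theta_\ell)\big)\frac{\langle\zeta,\dot S_\ell^\Theta\rangle}{\eta_\ell}.
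\end{equation}
Call level $j$ \emph{near} if $|H(S_j^0)|\le r_j$. Put $\pi_j=2^{-9/16}$ if level $j$ is near, and $\pi_j=2^{-9/8}$ otherwise. The estimator is
\begin{equation}\label{est}
\hat P=P_0+\sum_{\ell\ge0}\mathbf 1\{U\le p_\ell\}\frac{\Delta_\ell}{p_\ell},\qquad p_\ell=\pi_0\pi_1\cdots\pi_\ell .
\end{equation}
All levels use the same Brownian path, whose coefficients $Z_C$ are drawn when first needed. The number $p_\ell$ is known before $\Delta_\ell$ is computed, and the algorithm stops at the first $\ell$ with $U>p_\ell$.

We charge one unit for an arithmetic operation, a comparison, an elementary function and a random number. We also charge one unit for evaluating $\phi$ or $H$, and for evaluating $\mu,\sigma,\psi$ or their derivatives up to order two.

\begin{theorem}[Complexity]\label{main}
Under Assumptions \ref{A1} and \ref{A2}, the estimator \eqref{est} satisfies
\[
\E\hat P=\E P,\qquad \E\hat P^2\le C,\qquad \E[\operatorname{cost}(\hat P)]\le C .
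\]
The constant depends only on the dimensions, on $x_0$, and on the bounds for $\mu,\sigma,\psi,\phi,H$ and the constants in the two assumptions. Averaging independent copies gives root-mean-square error $\varepsilon$ at expected cost $\mathcal O(\varepsilon^{-2})$.
\end{theorem}

\begin{corollary}[Exit times]\label{exit}
Let Assumption \ref{A1} hold. Let $T_D$ be the exit time of $X$ from $D=\{\psi_1<0,\dots,\psi_K<0\}$, where $x_0\in D$ and each $\psi_i$ satisfies \eqref{trans}. For $\varphi_0\in C^4_{\rm pol}$ and $\varphi_1\in C^2_{\rm pol}$, the quantity
\[
\E\Big[\varphi_0\big(X(T_D\wedge1)\big)+\int_0^{T_D\wedge1}\varphi_1(X(t))\dd t\Big]
\]
has an unbiased estimator with finite variance and finite expected cost. Here evaluations of $\varphi_0,\varphi_1$ and their derivatives also have unit cost.
\end{corollary}
Since degenerate noise is allowed, time-dependent data are included by adding $t$ as a coordinate. Other time horizons follow by rescaling.

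\section{Order of convergence in law of the scheme}\label{s4}
Define the Brownian interpolant $\I_\ell^\theta(t)=\bar\psi(t)+(\nabla\psi\,\sigma)(Y_k)\beta_k(t)$ for $t\in I_k$. The main case is $\psi(x)=x$. We write $\Ws_p$ for the $p$-Wasserstein distance between the laws of two random elements, using the supremum norm for paths.

\begin{theorem}[Sharp Wasserstein orders]\label{wass}
Let Assumption \ref{A1} hold. For all $p\ge1$ and $\kappa>0$, uniformly in $\theta$,
\begin{equation}\label{upper}
\Ws_p\big(\I^\theta_\ell,\psi(X)\big)\le Ch^{3/4-\kappa},\qquad \Ws_p\big(Y^{\ell,\theta}_N,X(1)\big)\le Ch^{1-\kappa}.
\end{equation}
Neither exponent can be increased. In particular, for $X=(W^1,W^2,\int_0^\cdot W^1\dd W^2)$ and large $\ell$,
\begin{equation}\label{lower}
\Ws_1\big((Y_k^{\ell,0})_{k\le N},(X(t_k))_{k\le N}\big)\ge c\,h^{3/4}.
\end{equation}
\end{theorem}

We begin with stability properties, proved in Appendix \ref{appA}. Let $A_k=\nabla\Phi_k(Y_k)$ and $J_{k,n}=A_{n-1}\cdots A_k$.

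\begin{lemma}\label{stab}
Under Assumption \ref{A1}, the following hold uniformly in $\theta$.
\begin{enumerate}
\item[(a)] All moments of $Y_k$ and $J_{k,n}$ are bounded uniformly in $k,n,\ell$. In particular, $\{\max_k|Y_k|>R\}$ is negligible.
\item[(b)] Let $\Xi$ be adapted, with $\Xi_0=0$ and $\Xi_n\prec\rho$. The solution of $D_{n+1}=A_nD_n+\Xi_{n+1}-\Xi_n$, $D_0=0$, satisfies $D_n\prec\rho$. We call it the response to $\Xi$.
\item[(c)] Let $\tilde Y$ be adapted with uniformly bounded moments, $\tilde Y_0=x_0$, and $\tilde Y_{k+1}=\Phi_k(\tilde Y_k)+\omega_k$. If $\omega_k\prec\rho h^{1/2}$ and $\E[\omega_k|\F_k]\prec\rho h$, then $\tilde Y_n-Y_n\prec\rho$.
\item[(d)] $Y_n-X(t_n)\prec h^{1/2}$ and $Y^{\ell+1,0}_{2n}-Y_n^{\ell,1}\prec h$. Moreover,
\[
\|\I_\ell^\theta-\psi(X)\|_\infty\prec h^{1/2},\qquad \|\I^0_{\ell+1}-\I^1_\ell\|_\infty\prec h .
\]
\end{enumerate}
\end{lemma}
By (c) with $\rho=h$, Theorem \ref{wass} also holds for tamed schemes as in \cite{PW}. It suffices that their moments of all orders are bounded and that their coefficients differ from $\mu,\sigma,g$ by at most $Ch(1+|x|)^C$.

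\subsection{A divergence-free field}\label{field}
Fix $\theta$. For an interval $B=[t_a,t_b]$, put
\[
\WW_B=\sum_{k=a}^{b-1}\big((W(t_k)-W(t_a))\otimes\Delta W_k+Q_k\big).
\]
Its symmetric part is $\frac12(W_B\otimes W_B-|B|I)$. Its antisymmetric part $\Ar_B$ is the discrete area, with entries $\Ar_B^\alpha$ indexed by the pairs $\alpha=(i,l)$, $i<l$.

Let $C\subset B$ be dyadic. Since $\partial_C^lW_B=0$, we have $\partial^l_C\WW_B=\partial_C^l\Ar_B$. If $C=I_k$, this equals $\theta\,\partial^l_CL_k$. If $|C|=s\ge2h$, summation by parts gives
\begin{gather}
\partial_C^l\Ar_B=G_C\otimes\ee_l-\ee_l\otimes G_C,\label{G}\\
G_C=\sum_{I_k\subset C}\Big(-\Lambda_C(t_k+\tfrac h2)\,\Delta W_k+\tfrac{\theta\sqrt h}4\big(\Lambda_C(t_{k+1})-\Lambda_C(t_k)\big)Z_{I_k}\Big).\notag
\end{gather}
In both cases the derivative does not depend on the choice of $B\supset C$. The vectors $G_C$ with $|C|=s$ are independent with law $\mathcal N(0,\varsigma_s^2I)$, where $s/4\le\varsigma_s\le s$. By the symmetry of $\Lambda_C$, they do not depend on any $Z_{C'}$ with $|C'|=s$.

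Let $M$ be the smallest power of two with $M\ge\max(1,\ell^2)$, and let $\tau\in[2Mh,1]$ be a power of two. Except for the terminal bound in \eqref{upper}, we always take
\begin{equation}\label{tau}
\tau=\text{the smallest power of two with }\tau\ge\max(h^{1/2},2Mh).
\end{equation}
For the finitely many $\ell$ with $2Mh>1$ we put $u=0$; these levels affect only the constants.

The construction has stages $j=-1,0,\dots,j_*$, with
\[
s_j=2^{j+1}h,\qquad\tau_j=\max(\tau,Ms_j),\qquad \nu_j=h(\tau_j/s_j)^{1/2},\qquad Ms_{j_*}=1 .
\]
The \emph{blocks} of stage $j$ are the dyadic intervals of length $\tau_j$. Note that $\nu_j\prec(h\tau)^{1/2}$. At stage $j$ the unmatched area of a block is handed over to perturbations of $W$ on the scale $s_j$.

For stage $-1$, and for any dyadic $B$ with $|B|\ge\tau$, put
\[
V^\alpha_{-1,B}=\sum_{I_k\subset B}\sum_l(\partial^l_{I_k}L_k^\alpha)\,\partial^l_{I_k},\qquad
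f_B^{\alpha\alpha'}=D_{V^\alpha_{-1,B}}\Ar_B^{\alpha'}=\theta\sum_{I_k\subset B}\sum_l\partial^l_{I_k}L_k^\alpha\;\partial^l_{I_k}L_k^{\alpha'} .
\]
The matrix $f_B$ is symmetric and additive in $B$, and $\delta(V^\alpha_{-1,B})=\sum_{I_k\subset B}L_k^\alpha$.

Fix a smooth, compactly supported function $\mathcal K$ of a matrix, with $\mathcal K(\Gamma)=\Gamma^{-1}$ for $|\Gamma-I|\le1/2$. Let $B$ be a block of stage $j\ge0$. In the next formula, $C$ runs over the $n=\tau_j/s_j$ dyadic subintervals of $B$ of length $s_j$:
\begin{equation}\label{w}
\Gamma=\frac1{n\varsigma_{s_j}^2}\sum_CG_C\otimes G_C,\qquad w_{j,B}^{(i,l)}=\frac1{n\varsigma_{s_j}^2}\sum_C\big(\mathcal K(\Gamma)G_C\big)^i\,\partial^l_C .
\end{equation}
Put $V^\alpha_{j,B}=\sum_{\alpha'}f_B^{\alpha\alpha'}w^{\alpha'}_{j,B}$. Let $\hat V^\alpha_{j,B}$ be the sum of $V^\alpha_{j-1,B'}$ over the one or two blocks $B'\subset B$ of stage $j-1$. The field is
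\begin{equation}\label{u}
u=\sum_{j=0}^{j_*}\sum_Bu_{j,B},\qquad u_{j,B}=\sum_\alpha\hat V^\alpha_{j,B}\diamond w^\alpha_{j,B}.
\end{equation}
Lemma \ref{diamond} applies to every term. Let $L_{j,B}$ and $\hat L_{j,B}$ be the antisymmetric matrices with entries $\delta(V^\alpha_{j,B})$ and $\delta(\hat V_{j,B}^\alpha)$.

\begin{lemma}\label{alg}
Let $B$ be a block of stage $j$, with $j\ge0$ in (b) and (c).
\begin{enumerate}
\item[(a)] $L_{j,B}$ is centred, depends only on the increments of $W$ in $B$, and is $\prec\nu_j$.
\item[(b)] Outside a negligible event, $D_{u_{j,B}}\Ar_B=\hat L_{j,B}-L_{j,B}$.
\item[(c)] The field $u_{j,B}$ is a combination of the $\partial_C^l$ with $C\subset B$ and $|C|\in\{s_j/2,s_j\}$. Its coefficients are odd functions of the increments in $B$, and are $\prec h(s_j\tau_j)^{-1/2}$.
\end{enumerate}
\end{lemma}

To transfer (b) from the area to the chain, we need to keep track of parity. Given a block $B=[t_a,t_b]$, let $V^*$ be the random variable $V$ evaluated with all increments of $W$ in $B$ negated. We write
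\begin{align*}
V\in\Ev(\rho)&\quad\text{if}\quad V\prec\rho\ \text{ and }\ V-V^*\prec\rho|B|^{1/2},\\
V\in\Od(\rho)&\quad\text{if}\quad V\prec\rho\ \text{ and }\ V+V^*\prec\rho|B|^{1/2}.
\end{align*}
If $V\in\Od(\rho)$, then $\E[V|\F_a]=\frac12\E[V+V^*|\F_a]\prec\rho|B|^{1/2}$.

\begin{lemma}\label{resp}
Let $C=[t_c,t_{c'}]\subset B$ be dyadic, of length $s\ge h$, and let $\partial=\partial_C^l$. Then $\partial Y_n=0$ for $n\le c$, $\partial Y_n\prec s^{1/2}$ for $c<n<c'$, and $\partial Y_n\prec s$ for $c'\le n\le b$. Moreover,
\[
\partial Y_b-g(y_a)[\partial\Ar_B]\in\Ev\big(s|B|^{1/2}\big).
\]
\end{lemma}
Lemmas \ref{alg} and \ref{resp} are proved in Appendix \ref{appB}. They yield the key estimate.

\begin{proposition}\label{key}
Uniformly in $\theta$ and $\tau\in[2Mh,1]$,
\[
\dot Y_N\prec(h\tau)^{1/2},\qquad \max_n|\dot Y_n|+\max_k\|\dot\beta_k\|_\infty\prec(h\tau)^{1/2}+h\tau^{-1/2}.
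\]
\end{proposition}
\begin{proof}
Let $B=[t_a,t_b]$ be a block of stage $j\ge0$, and write $y_B=y_a$. The field $u_{j,B}$ involves $\mathcal O(\tau_j/s_j)$ directions, and only $\mathcal O(1)$ of them act on any given step. By Lemmas \ref{alg}(c) and \ref{resp}, for $a<n<b$,
\begin{equation}\label{local}
D_{u_{j,B}}Y_n\prec\frac{h}{(s_j\tau_j)^{1/2}}\Big(s_j^{1/2}+\frac{\tau_j}{s_j}s_j\Big)=h\tau_j^{-1/2}+\nu_j .
\end{equation}
At $n=b$, we multiply the last assertion of Lemma \ref{resp} by the odd coefficients and use Lemma \ref{alg}(b). This gives
\begin{equation}\label{end}
D_{u_{j,B}}Y_b=g(y_B)[\hat L_{j,B}-L_{j,B}]+e_{j,B},\qquad e_{j,B}\in\Od(\nu_j\tau_j^{1/2}).
\end{equation}
For $n\ge b$ we have $D_{u_{j,B}}Y_n=J_{b,n}D_{u_{j,B}}Y_b$, because $u_{j,B}$ does not change the later increments.

The derivative $\partial_\theta Y$ is the response to $\sum_{k<n}g(y_k)[L_k]$. Hence $\dot Y_n$ is the response to the adapted process
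\[
\Xi_n=\sum_{k<n}g(y_k)[L_k]-\sum_{j\ge0}\ \sum_{B=[t_a,t_b],\,b\le n}D_{u_{j,B}}Y_b ,
\]
minus at most one term \eqref{local} for each stage. For $n=N$ there are no such terms.

It remains to bound $\Xi_n$. Let $E_{j}$ be the sum of $g(y_B)[L_{j,B}]$ over the blocks $B\subset[0,t_n]$ of stage $j$. Define $\hat E_j$ in the same way with $\hat L_{j,B}$. By \eqref{end},
\[
\Xi_n=\Big(\sum_{k<n}g(y_k)[L_k]-E_{-1}\Big)+\sum_{j\ge0}(E_{j-1}-\hat E_j)+E_{j_*}-\sum_{j\ge0}\sum_{B\subset[0,t_n]}e_{j,B}.
\]
We treat the four parts in turn.
\begin{itemize}
\item The first part has at most $N$ martingale differences $(g(y_k)-g(y_B))[L_k]\prec\tau^{1/2}h$, and at most $\tau/h$ martingale differences $g(y_k)[L_k]\prec h$ from an incomplete block. It is $\prec(h\tau)^{1/2}$.
\item If $\tau_j=\tau_{j-1}$, then $E_{j-1}=\hat E_j$. Otherwise their difference has at most $1/\tau_j$ martingale differences $(g(y_{B^+})-g(y_B))[L_{j-1,B^+}]\prec\tau_j^{1/2}\nu_{j-1}$, and at most one further term $\prec\nu_{j-1}$. It is $\prec\nu_{j-1}$.
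\item $E_{j_*}$ has at most one term, so it is $\prec\nu_{j_*}$.
\item For fixed $j$ there are at most $1/\tau_j$ terms $e_{j,B}\prec\nu_j\tau_j^{1/2}$, and their conditional means are $\prec\nu_j\tau_j$. Their sum is $\prec\nu_j$.
\end{itemize}
There are $\mathcal O(\ell)$ stages, so $\Xi_n\prec(h\tau)^{1/2}$. Lemma \ref{stab}(b) and \eqref{local} give the bounds on $\dot Y$. Finally, $\beta_k$ depends on $\xi$ only through $Z_{I_k}$, which is moved only at stage $0$. Thus $\|\dot\beta_k\|_\infty\prec h^{1/2}\cdot h(h\tau)^{-1/2}=h\tau^{-1/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{wass}}
We use the superposition principle \cite[Theorem 8.2.1]{AGS}. Let $(\mathfrak m_\theta)$ be a weakly continuous curve of probability measures on $\R^n$ that solves $\partial_\theta\mathfrak m_\theta+\operatorname{div}(b_\theta\mathfrak m_\theta)=0$ in the sense of distributions. Suppose that $\iint|b_\theta|^p\dd\mathfrak m_\theta\dd\theta<\infty$ for some $p>1$. Then there is a random absolutely continuous curve $z$ with $z'(\theta)=b_\theta(z(\theta))$ almost everywhere, such that $z(\theta)$ has law $\mathfrak m_\theta$ for every $\theta$.

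\emph{Upper bounds.} With $\tau$ as in \eqref{tau}, Proposition \ref{key} gives $\|\dot\I^\theta_\ell\|_\infty\prec h^{3/4}$. Restrict $\I_\ell^\theta$ to a finite set of times, and let $\mathfrak m_\theta$ be the law of the restriction. Apply \eqref{ftc} to smooth test functions of it. This shows that $\mathfrak m_\theta$ solves the continuity equation, with $b_\theta$ the conditional expectation of the restricted $\dot\I_\ell^\theta$ given the restricted $\I^\theta_\ell$.

By the superposition principle and Jensen's inequality for the maximum norm, $\Ws_p(\mathfrak m_\theta,\mathfrak m_0)\le Ch^{3/4-\kappa}$. The constant does not depend on the set of times. As this set is refined, the piecewise linear interpolants of $\I_\ell^\theta$ converge to $\I_\ell^\theta$ in $L^p$ for the supremum norm. Therefore
\[
\Ws_p(\I_\ell^\theta,\I_\ell^0)\le Ch^{3/4-\kappa}.
\]
With Lemma \ref{stab}(d) we get $\Ws_p(\I^0_{\ell+1},\I^0_\ell)\le Ch^{3/4-\kappa}$. Summing over the finer levels, along which $\I^0_\ell\to\psi(X)$, proves the first bound in \eqref{upper}. For the second, repeat the argument for $Y_N$ with $\tau=2Mh$, for which $\dot Y_N\prec h$.

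\emph{Lower bounds.} For $\mathrm dX=X\dd t$ with $x_0=1$, the terminal error is $e-(1+h)^N\asymp h$ for large $\ell$. For \eqref{lower}, let $n=2^{\lfloor\ell/2\rfloor}$. For a sequence $x$ in $\R^3$ with $x_0=0$, put
\[
\mathcal H(x)=x_n^3-\tfrac12\sum_{k<n}(x^1_k+x^1_{k+1})(x^2_{k+1}-x^2_k).
\]
The scheme satisfies $\mathcal H=0$ outside a negligible event. For the solution, $\mathcal H$ is a sum of $n$ independent copies of $h$ times a fixed centred variable with positive finite variance. By the central limit theorem, $|\mathcal H|\ge c\,n^{1/2}h$ with probability at least $3/4$ for large $\ell$. Summation by parts gives
\[
|\mathcal H(x)-\mathcal H(y)|\le\max_k|x_k-y_k|\,\Big(1+\sum_{k<n}|x^2_{k+1}-x^2_k|+3\sum_{k<n}|y^1_{k+1}-y^1_k|\Big).
\]
Take for $x$ the solution and for $y$ the scheme, under any coupling. Since $nh^{1/2}\le1$, the last factor has bounded expectation, so it is at most $C$ with probability at least $3/4$. Hence $\max_k|x_k-y_k|\ge c'h^{3/4}$ with probability at least $1/3$. \qed

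\section{Variance and cost analysis for the multilevel estimator}\label{s5}
Assumptions \ref{A1} and \ref{A2} hold throughout this section.

\begin{lemma}\label{Sl}
Uniformly in $\theta$,
\[
S_\ell^\theta-S_*\prec h^{1/2},\qquad S^0_{\ell+1}-S^1_\ell\prec h^{5/8},\qquad\dot S_\ell^\theta\prec h^{3/4}.
\]
For $0<\kappa<1/8$ we also have $\Pp\big(|H(S^\theta_\ell)|\le h^{5/8-\kappa}\big)\le Ch^{5/8-2\kappa}$.
\end{lemma}
\begin{proof}
We first show that $S_\ell^\theta-S(\I_\ell^\theta)\prec h^{5/8}$. The terminal entries agree. The Riemann sum differs from $\int_0^1\bar\psi$ by $\mathcal O_\prec(h)$, and the bridge terms contribute $N$ martingale differences $\prec h^{3/2}$ to the integral. In \eqref{maxdef}, the truncation acts only on a negligible event. The shrinkage causes an error $\prec h^{1/8}h^{1/2}$, and the mesh an error $\prec(h')^{1/2}\le h^{5/8}$.

Since $S$ is Lipschitz, the first two bounds now follow from Lemma \ref{stab}(d). The third follows from Proposition \ref{key}, because maxima, truncation and shrinkage are $1$-Lipschitz.

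By Theorem \ref{wass}, $\Ws_p(S_\ell^\theta,S_*)\le Ch^{5/8-\kappa/2}$ for every $p$. Markov's inequality under an optimal coupling gives
\[
\Pp\big(|H(S^\theta_\ell)|\le h^{5/8-\kappa}\big)\le\Pp\big(|H(S_*)|\le2h^{5/8-\kappa}\big)+Ch^{p\kappa/2}.
\]
Take $p$ large and apply \eqref{small} with $a$ close to $1$.
\end{proof}

The last bound concerns a scale below the strong error of the scheme, which is why Theorem \ref{wass} is needed here.

\begin{lemma}[Mean and variance]\label{var}
We have $\E\Delta_\ell=\E P_{\ell+1}-\E P_\ell$, and $\E[\Delta_\ell^2/p_\ell]\le Ch^{1/16-\kappa}$ for every $\kappa>0$.
\end{lemma}
\begin{proof}
The function $F_\eta(z)=\E F(z+\eta\zeta)$ is smooth, and
\[
\nabla F_\eta(z)=\eta^{-1}\E\big[(F(z+\eta\zeta)-F(z))\zeta\big].
\]
Hence the last term of \eqref{Delta} has mean $\int_0^1\E[\nabla F_{\eta_\ell}(S^\theta_\ell)\cdot\dot S_\ell^\theta]\dd\theta$. By \eqref{ftc}, this equals $\E F_{\eta_\ell}(S^1_\ell)-\E P_\ell$. The first assertion follows.

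For the second, we use
\begin{equation}\label{Fdiff}
|F(z)-F(z')|\le C|z-z'|+|\phi(z)|\,\mathbf 1\{|H(z)|\le C|z-z'|\}.
\end{equation}
In both differences in \eqref{Delta}, the arguments of $F$ differ by $\mathcal O_\prec(h^{5/8})$. Also $\dot S_\ell^\Theta/\eta_\ell\prec1$. Fix a small $\kappa>0$ and let
\[
\mathcal N=\big\{|H(S_\ell^1)|\wedge|H(S^\Theta_\ell)|\le h^{5/8-\kappa}\big\}.
\]
Then $\Delta_\ell\prec1$, and outside a negligible event $|\Delta_\ell|\le h^{5/8-\kappa}+h^{-\kappa}\mathbf 1_{\mathcal N}$. By Lemma \ref{Sl}, $\Pp(\mathcal N)\le Ch^{5/8-2\kappa}$.

We always have $p_\ell\ge ch^{9/8}$. On $\mathcal N$ there is a better bound. For $\kappa\ell\le j\le\ell$, Lemma \ref{Sl} shows that $S_j^0$ is within $\mathcal O_\prec(2^{-j/2})$ of $S_\ell^1$ and $S_\ell^\Theta$. So on $\mathcal N$, outside a negligible event, all these levels $j$ are near, and $p_\ell\ge ch^{9/16+\kappa}$. Therefore
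\[
\E[\Delta_\ell^2/p_\ell]\le C\big(h^{5/4-9/8-2\kappa}+h^{5/8-9/16-5\kappa}\big)\le Ch^{1/16-5\kappa}.\qedhere
\]
\end{proof}

\begin{lemma}[Cost]\label{cost}
Let $\mathcal C_\ell$ be the cost of computing $\Delta_\ell$. Then $\E[p_\ell\,\mathcal C_\ell]\le Ch^{0.03}$.
\end{lemma}
\begin{proof}
Each stage of \eqref{u} requires the $G_C$, the matrices $\Gamma$ and $f_B$, and their derivatives along a bounded number of fields per block. This takes $\mathcal O(N)$ operations per stage. The three chains in \eqref{Delta} take $\mathcal O(N)$ operations, and so does the linear recursion for $\dot Y$. Each active step takes $\mathcal O(h^{-1/4})$ more. Storing and retrieving the $Z_C$ adds at most a factor $\mathcal O(\ell+1)$.

We now count the active steps. Fix $i$, and put $z(t)=\psi_i(X(t))$ and $d(t)=\max_{t'\le t}z(t')-z(t)$. Choose $\chi\in C^2[0,\infty)$ with
\[
\chi(0)=\chi'(0)=0,\qquad\chi''\ge\mathbf 1_{[0,2r_\ell]},\qquad0\le\chi'\le3r_\ell .
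\]
The running maximum increases only when $d=0$, so It\^o's formula gives
\[
\tfrac12\int_0^1|\vv_i(X)|^2\,\mathbf 1\{d\le2r_\ell\}\dd t\le\chi(d(1))+\int_0^1\chi'(d)\dd z\prec r_\ell .
\]
Suppose that step $k$ satisfies \eqref{active}. By Lemma \ref{stab}(d), outside a negligible event, $d\le2r_\ell$ and $|\vv_i(X)|\ge h^{1/8}/2$ throughout $I_k$. Hence the number of active steps is $\prec r_\ell h^{-5/4}$, and $\mathcal C_\ell\prec r_\ell h^{-3/2}=h^{-1.01}$.

By Lemma \ref{Sl} and \eqref{small}, level $j$ is near with probability at most $C2^{-(0.49-\kappa)j}$. If $j$ is the last near level up to $\ell$, then $p_\ell\le2^{-9j/16-9(\ell-j)/8}$. Since $0.49+9/16>1.05$, a small $\kappa$ gives
\[
\E p_\ell\le2^{-9\ell/8}+C\sum_{j\le\ell}2^{-1.05j-9(\ell-j)/8}\le Ch^{1.05}.
\]
Outside a negligible event $\mathcal C_\ell\le h^{-1.02}$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
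Since $U$ is independent of all other variables, the $\ell$th term of the series \eqref{est} has mean $\E\Delta_\ell$ and second moment $\E[\Delta_\ell^2/p_\ell]$. By Lemma \ref{var}, the series converges absolutely in $L^2$, and $\E\hat P=\lim_\ell\E P_\ell$. This limit is $\E P$, by Lemma \ref{Sl}, \eqref{Fdiff} and \eqref{small}. The expected cost is at most $C+\sum_\ell\E[p_\ell\mathcal C_\ell]$, which is finite by Lemma \ref{cost}. All estimates use only the quantities listed in the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exit}]
Let $\mathcal L$ be the generator of $X$, and put $\psi_0=\mathcal L\varphi_0+\varphi_1\in C^2_{\rm pol}$. By It\^o's formula, the quantity to be computed is
\[
\varphi_0(x_0)+\int_0^1\E\Big[\psi_0(X(T))\,\mathbf 1\Big\{\max_{1\le i\le K}\max_{t\le T}\psi_i(X(t))<0\Big\}\Big]\dd T .
\]
Draw $T$ uniformly from $(0,1]$. Apply Theorem \ref{main} to $t\mapsto X(Tt)$, which has coefficients $T\mu$ and $T^{1/2}\sigma$. These satisfy Assumption \ref{A1} uniformly in $T$, and \eqref{small} holds uniformly in $T$ by Lemma \ref{ball}. So the second moment and the expected cost are bounded uniformly in $T$.
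\end{proof}

\section{Examples}
We check the hypotheses for two models. No numerical experiments are reported.

\medskip\noindent\textbf{Example 1: superlinear coefficients.}
The FitzHugh--Nagumo model of \cite{PW} has a one-sided Lipschitz cubic drift and affine, non-commutative noise, so it satisfies Assumption \ref{A1}. So does $\mu(x)=x-|x|^4x$ with any quadratic polynomial $\sigma$. Theorem \ref{main} applies to every Lipschitz function of terminal values, averages, running maxima and running minima of these systems, with no further condition.

\medskip\noindent\textbf{Example 2: a basket with several barriers.}
Consider log-prices and a volatility factor
\[
\mathrm dX^i=\big(r-\tfrac12|b_i(X,V)|^2\big)\dd t+b_i(X,V)\cdot\mathrm dW,\qquad \mathrm dV=(V-V^3)\dd t+\mathrm dW^m .
\]
Suppose that the $b_i$ and their derivatives up to order three are bounded, and that $|b_i|\ge c>0$. There may be fewer Brownian motions than assets. Assumption \ref{A1} holds, and each $\psi_i(x)=x^i-\log B_i$ satisfies \eqref{trans}. Consider a basket put that is knocked out when any asset reaches its barrier $B_i>e^{X^i(0)}$. By Lemma \ref{ball} and Theorem \ref{main}, it is priced without bias at cost $\mathcal O(\varepsilon^{-2})$.

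\section{Conclusion and future research}
Lookback, barrier, digital and exit-time problems for non-commutative, possibly degenerate SDEs with superlinear coefficients can be solved at the cost order of plain Monte Carlo with exact samples. The reason is that omitting the L\'evy areas changes the law of the path only by about $h^{3/4}$, and an explicit control variate makes this smaller error available to MLMC.

The results are asymptotic. The parameters $M$, $r_\ell$ and $\pi_j$ were chosen to keep the proofs short, and a practical implementation would need tuning. Assumption \ref{A1} excludes models with only finitely many moments, such as the $3/2$-Heston model tested in \cite{PW}. We have also not determined whether the factors $h^{-\kappa}$ in Theorem \ref{wass} can be replaced by logarithms.

\appendix
\section{Proof of Lemma \ref{stab}}\label{appA}
\textbf{Step I: one-step bounds.} Let $q\ge4$ be even. Let $v$ be deterministic, and let $z$ be random with $\|z\|_p\le C_ph^{1/3}|v|$ for all $p$. Taylor's formula gives
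\begin{equation}\label{taylor}
\E|v+z|^q\le|v|^q+\tfrac q2|v|^{q-2}\big(2\langle v,\E z\rangle+(q-1)\E|z|^2\big)+Ch|v|^q .
\end{equation}
On the range of $\mathscr P$, the functions $\mu,\sigma,g$ and their first derivatives are bounded by $Ch^{-1/6}$. Let $y=\mathscr P(x)$, and take $v=(1,y)$ and $z=(0,\Phi_k(x)-y)$. Then $\E z=(0,h\mu(y))$ and $\E|z|^2\le h|\sigma(y)|^2+Ch$. Coercivity and $|y|\le|x|$ give
\[
\E(1+|\Phi_k(x)|^2)^{q/2}\le(1+Ch)(1+|x|^2)^{q/2}.
\]
Next take $v=\nabla\mathscr P(x)v_0$ and $z=\nabla\Phi_k(x)v_0-v$. Then $|v|\le|v_0|$, $\E z=h\nabla\mu(y)v$, and $\E|z|^2\le h\sum_j|\nabla\sigma_j(y)v|^2+Ch|v|^2$. The infinitesimal form of Assumption \ref{A1} gives
\[
\E|\nabla\Phi_k(x)v_0|^q\le(1+Ch)|v_0|^q .
\]
Iterating these two inequalities proves (a).

\medskip\noindent\textbf{Step II: a linear recursion.} Let $A_k'$ be $\nabla\Phi_k$ evaluated at an $\F_k$-measurable point with uniformly bounded moments, or an average of such matrices. Such a point leaves the ball of radius $R$ only on a negligible event. By Step I and Jensen's inequality,
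\[
\E[|A'_kv|^q|\F_k]\le(1+Ch)|v|^q,\qquad A'_k-I\prec h^{1/2},\qquad\E[A'_k-I|\F_k]\prec h .
\]
Let $D_{k+1}=A'_kD_k+\omega_k$ and $D_0=0$, where $\omega_k$ is $\F_{k+1}$-measurable, $\omega_k\prec\rho h^{1/2}$ and $\E[\omega_k|\F_k]\prec\rho h$. We claim that $D_n\prec\rho$. We use the inequalities
\begin{gather*}
|x+\omega|^q\le|x|^q+q|x|^{q-2}\langle x,\omega\rangle+C(|x|^{q-2}|\omega|^2+|\omega|^q),\\
\big||Ax|^{q-2}Ax-|x|^{q-2}x\big|\le C|A-I|(1+|A|)^{q-2}|x|^{q-1}.
\end{gather*}
With $\rho'=h^{-\kappa}\rho$, conditioning on $\F_k$ and H\"older's inequality give
\[
\|D_{k+1}\|_q^q\le(1+Ch)\|D_k\|_q^q+Ch\big(\rho'\|D_k\|_q^{q-1}+\rho'^2\|D_k\|_q^{q-2}+\rho'^q\big).
\]
The claim follows from the inequalities of Young and Gronwall.

For (b), apply the claim to $D-\Xi$, with $\omega_k=(A_k-I)\Xi_k$. For (c), apply it to $\tilde Y-Y$, with $A'_k=\int_0^1\nabla\Phi_k(Y_k+r(\tilde Y_k-Y_k))\dd r$.

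\medskip\noindent\textbf{Step III: proof of (d).} The projections act only on a negligible event. For $\tilde Y_k=X(t_k)$,
\[
\omega_k=\int_{I_k}\big(\mu(X)-\mu(\tilde Y_k)\big)\dd t+\int_{I_k}\big(\sigma(X)-\sigma(\tilde Y_k)\big)\dd W-g(\tilde Y_k)[Q_k].
\]
This is $\prec h$, with conditional mean $\prec h^{3/2}$. So (c) applies with $\rho=h^{1/2}$.

Now let $\theta=1$, $x=\tilde Y_k=Y_{2k}^{\ell+1,0}$ and $x'=Y^{\ell+1,0}_{2k+1}$. Let $\Pi_k^\pm$ be the analogues of $\Pi_k$ on the half steps. Since $\Pi_k+L_k=\Pi_k^-+\Pi_k^++W_k^-\otimes W_k^+$,
\[
\omega_k=\tfrac h2(\mu(x')-\mu(x))+\big(\sigma(x')-\sigma(x)\big)W_k^+-g(x)[W_k^-\otimes W_k^+]+(g(x')-g(x))[\Pi_k^+].
\]
As $x'-x=\sigma(x)W_k^-+\mathcal O_\prec(h)$, Taylor's formula gives $\omega_k\prec h^{3/2}$ and $\E[\omega_k|\F_k]\prec h^2$. So (c) applies with $\rho=h$.

Finally, uniformly on $I_k$,
\[
\I^\theta_\ell(t)=\psi(Y_k)+(\nabla\psi\,\sigma)(Y_k)(W(t)-W(t_k))+\mathcal O_\prec(h).
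\]
The same expansion holds for $\I^0_{\ell+1}$ with $Y^{\ell+1,0}_{2k}$ in place of $Y_k$. The bounds for the interpolants follow. \qed

\section{Proof of Lemmas \ref{alg} and \ref{resp}}\label{appB}
\begin{proof}[Proof of Lemma \ref{alg}]
For $j=-1$, part (a) follows from $L_{-1,B}=\sum_{I_k\subset B}L_k$, and the coefficients of $V^\alpha_{-1,B}$ are $\prec h$. Let $j\ge0$, and write $s=s_j$ and $w=w^\alpha_{j,B}$. We have
\begin{equation}\label{sizes}
\Delta W_k\prec h^{1/2},\qquad G_C\prec s,\qquad\Gamma\prec1,\qquad f_B\prec h\tau_j .
\end{equation}
So the coefficients of $w$ are $\prec1/\tau_j$, and those of $V^\alpha_{j,B}$ and $\hat V^\alpha_{j,B}$ are $\prec h$.

Consider a combination of the $\partial_C^l$, $|C|\in\{s/2,s\}$, with coefficients $\prec\lambda$. Only $\mathcal O(1)$ of these directions meet a given step or a given interval of length $s$ or $s/2$. Also $|\partial_C^l\Delta W_k|\le h^{1/2}$ and $|\partial^l_CG_{C'}|\le|C'|$. Hence differentiating along such a field multiplies each bound in \eqref{sizes} by $\lambda$, both at stage $j$ and at stage $j-1$. It follows that $D_wf_B\prec h$, and that the coefficients of $D_w\hat V^\alpha_{j,B}$ and $D_{\hat V^\alpha_{j,B}}w$ are $\prec h/\tau_j$.

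The coefficients in \eqref{w} do not depend on the $Z_C$ with $|C|=s$. Therefore
\[
\delta(w^{(i,l)}_{j,B})=\frac1{n\varsigma_s^2}\Big(\mathcal K(\Gamma)\sum_CG_CZ_C^l\Big)^i\prec\frac{n^{1/2}s}{ns^2}=(s\tau_j)^{-1/2},
\]
because the summands are independent and centred. From $\delta(fw)=f\delta(w)-D_wf$ we get $L_{j,B}\prec\nu_j$. This matrix is centred because its entries are divergences, and it involves only increments in $B$. This proves (a), and also $\hat L_{j,B}\prec\nu_j$.

Inserting these bounds in the definition of $\diamond$ gives the size in (c). The coefficients of $w$, $V$ and $\hat V$ are odd, so their divergences are even, and the coefficients of $u_{j,B}$ are odd.

For (b), note that $n\ge\ell^2$. By Bernstein's inequality, $\Pp(|\Gamma-I|\ge1/2)\le Ce^{-c\ell^2}$. So the open event that $|\Gamma-I|<1/2$ for all stages and blocks has a negligible complement. On this event, \eqref{G} and \eqref{w} give
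\[
D_{w_{j,B}^{\alpha}}\Ar_B^{\alpha'}=\mathbf 1\{\alpha=\alpha'\},\qquad D_{\hat V^\alpha_{j,B}}\Ar_B^{\alpha'}=f_B^{\alpha\alpha'}.
\]
The second identity uses the first at stage $j-1$, or the definition of $f$ if $j=0$, together with the additivity of $f$. By \eqref{dia} and the symmetry of $f_B$,
\[
D_{u_{j,B}}\Ar_B^{\alpha'}=\delta(\hat V^{\alpha'}_{j,B})-\delta\Big(\sum_\alpha f_B^{\alpha\alpha'}w^\alpha_{j,B}\Big)=\delta(\hat V^{\alpha'}_{j,B})-\delta(V^{\alpha'}_{j,B}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{resp}]
We use three rules for the classes $\Ev$ and $\Od$.
\begin{itemize}
\item In a product, sizes multiply and parities add.
\item A term $\prec\rho|B|^{1/2}$ belongs to both $\Ev(\rho)$ and $\Od(\rho)$.
\item Let the $V_k$ be $\F_k$-measurable and lie in one class with size $\rho$. Let the $m_k$ be centred functions of the increments in $I_k$, all even or all odd, with $\sum_k\|m_k\|_q^2\le C_q\nu^2$ for all $q$. Then $\sum_kV_km_k$ lies in the product class with size $\rho\nu$.
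\end{itemize}
The last rule is Burkholder's inequality applied to $V_k$ and to $V_k\pm V_k^*$. As before, we ignore the projection.

\medskip\noindent\textbf{Step I: the chain.} For $c\le k\le c'$, write $W_{c,k}=W(t_k)-W(t_c)$. Then $y_k-y_c\prec s^{1/2}$, and therefore
\begin{equation}\label{yexp}
y_k-y_c-\sigma(y_c)W_{c,k}=\sum_{i=c}^{k-1}\Big(h\mu(y_i)+(\sigma(y_i)-\sigma(y_c))\Delta W_i+g(y_i)[Q_i]\Big)\prec s .
\end{equation}
The same holds for any union of consecutive steps in $B$ in place of $C$. Hence $\chi(y_k)\in\Ev(1)$ for $\chi\in C^1_{\rm pol}$, and $\chi(y_k)-\chi(y_c)\in\Od(s^{1/2})$ for $\chi\in C^2_{\rm pol}$. By the rules, the sum in \eqref{yexp} lies in $\Ev(s)$. A second-order Taylor expansion then gives
\begin{equation}\label{sexp}
\mathcal R_k:=\sigma(y_k)-\sigma(y_c)-\nabla\sigma(y_c)\sigma(y_c)W_{c,k}\in\Ev(s).
\end{equation}

\noindent\textbf{Step II: the derivative on $C$.} Put $D_k=\partial Y_k$ and $U_k=\Lambda_C(t_k)\ee_l$. The vectors $\partial\Delta W_k=U_{k+1}-U_k$ are deterministic, with $\sum_k|\partial\Delta W_k|\le s^{1/2}$. The matrices $\partial Q_k$ are centred and odd, with $\sum_k\|\partial Q_k\|_q^2\le C_qh^2$. The process $D$ is the response to
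\[
\sum_{k<n}\big(\sigma(y_k)\partial\Delta W_k+g(y_k)[\partial Q_k]\big),
\]
so $D_n\prec s^{1/2}$ by Lemma \ref{stab}(b). Differentiating \eqref{chain} gives, for $c\le n\le c'$,
\begin{equation}\label{Dexp}
\begin{aligned}
&D_n-\sigma(y_c)U_n-g(y_c)[\partial\WW_{[t_c,t_n]}]\\
&\quad=\sum_{k=c}^{n-1}\Big\{\sum_i\big(\nabla\sigma_i(y_k)D_k-\nabla\sigma_i(y_c)\sigma(y_c)U_k\big)\Delta W_k^i+\mathcal R_k\,\partial\Delta W_k\\
&\qquad\qquad+h\nabla\mu(y_k)D_k+(\nabla g(y_k)D_k)[Q_k]+(g(y_k)-g(y_c))[\partial Q_k]\Big\}.
\end{aligned}
\end{equation}
The matrix $\partial\WW_{[t_c,t_n]}$ is linear in the increments, hence odd, and it is $\prec s$.

We use \eqref{Dexp} three times. Its right-hand side is $\prec s$, so $D_n-\sigma(y_c)U_n\prec s$. With this bound the right-hand side is $\prec s^{3/2}$. Therefore
\[
D_n\in\Ev(s^{1/2}),\qquad D_n-\sigma(y_c)U_n\in\Od(s).
\]
The coefficient of $\Delta W^i_k$ in \eqref{Dexp} now lies in $\Od(s)$. By the rules and \eqref{sexp}, each of the five sums lies in $\Ev(s^{3/2})$. Since $U_{c'}=0$ and $\partial\WW_C=\partial\Ar_B$,
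\begin{equation}\label{Dend}
D_{c'}-g(y_c)[\partial\Ar_B]\in\Ev(s^{3/2}).
\end{equation}

\noindent\textbf{Step III: propagation.} For $n\ge c'$ we have $D_n=J_{c',n}D_{c'}\prec s$. For $n\le b$, the identity $J_{c',n}-I=\sum_{k=c'}^{n-1}(A_k-I)J_{c',k}$ first gives $J_{c',n}-I\prec|B|^{1/2}$, and then
\[
J_{c',b}-I=\sum_i\nabla\sigma_i(y_a)\big(W^i(t_b)-W^i(t_{c'})\big)+\mathcal O_\prec(|B|)\in\Od(|B|^{1/2}).
\]
By Step I, $g(y_c)-g(y_a)\in\Od(|B|^{1/2})$. Both $\partial\Ar_B$ and $D_{c'}$ lie in $\Od(s)$. Together with \eqref{Dend}, this gives $D_b-g(y_a)[\partial\Ar_B]\in\Ev(s|B|^{1/2})$.
\end{proof}

\section{Proof of Lemma \ref{ball}}\label{appC}
In this proof, $\prec$ and ``negligible'' refer to $r\to0$ in place of $h$. Write $z=\psi_i(X)$ and $\mathrm dz=b\dd t+\vv\cdot\mathrm dW$. Fix a small $\kappa>0$. Let $\varrho_0$ be the first time that $|X|$ reaches $r^{-\kappa'}$. By \eqref{trans} we can choose $\kappa'>0$ so that, for small $r$ and before $\varrho_0$,
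\[
|b|\le r^{-\kappa},\qquad|z|+|\vv|\ge2r^\kappa .
\]
The event $\{\varrho_0\le1\}$ is negligible.

\medskip\noindent\textbf{Step I: fixed times.} We iterate the freezing argument of \cite{FP}. Suppose that $\sup_T\Pp(|z(T)|\le r)\le Cr^a$, which is true for $a=0$. If $T\le r$, the event is negligible because $z(0)\ne0$. If $T>r$, then
\[
z(T)=z(T-r)+\vv(T-r)\cdot\big(W(T)-W(T-r)\big)+\mathcal O_\prec(r).
\]
Outside a negligible event, $|z(T)|\le r$ therefore implies two things. First, $|z(T-r)|\le r^{1/2-\kappa}$ and $|\vv(T-r)|\ge r^\kappa$. Second, the conditionally Gaussian term lies within $r^{1-\kappa}$ of $-z(T-r)$. Hence
\[
\Pp(|z(T)|\le r)\le Cr^{a(1/2-\kappa)}\,r^{1/2-2\kappa}.
\]
So every exponent below $(1+a)/2$ is admissible, and by iteration every exponent below $1$.

\medskip\noindent\textbf{Step II: the maximum.} Let $r<|z(0)|$, and let $\varrho$ be the first time that $z=-r$. If $|\max_{t\le T}z|\le r$, then $\varrho\le T$ and $z\le r$ on $[\varrho,T]$. For $r^2\le s\le1$ we claim that, conditionally on the past at time $\varrho$,
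\begin{equation}\label{stay}
\Pp\big(z\le r\text{ on }[\varrho,\varrho+s],\ \varrho_0>\varrho+s\big)\le Cr^{1-4\kappa}s^{-1/2}.
\end{equation}
Put $\lambda=r^{4\kappa}s^{1/2}$. We may assume $\lambda>3r$, as otherwise \eqref{stay} is trivial. The process $x=2r-z$ equals $3r$ at time $\varrho$. Let $\chi(x)=x-x^2/(4\lambda)$. While $x\in(0,\lambda)$ and before $\varrho_0$, we have $|\vv|\ge r^\kappa$. For small $r$, the drift of $\chi(x)$ is then at most
\[
r^{-\kappa}-\frac{r^{2\kappa}}{4\lambda}\le-\frac{r^{2\kappa}}{8\lambda}.
\]
Stop at $\varrho+s$, at $\varrho_0$, or when $x$ leaves $(0,\lambda)$, whichever comes first. By optional stopping, $x$ is stopped at $\lambda$ with probability at most $4r/\lambda$. It runs until $\varrho+s$ with probability at most $24r^{1-2\kappa}\lambda/s$. This proves \eqref{stay}.

Next, the oscillation of $z$ on $[(T-2s)^+,T]$ is $\prec s^{1/2}$. By Step I and $s\ge r^2$, for every $q$,
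\[
\Pp(0\le T-\varrho\le2s)\le\Pp\big(|z(T)|\le2r^{-\kappa}s^{1/2}\big)+C_qr^q\le Cr^{-2\kappa}s^{1/2}.
\]
Split $\{\varrho\le T\}$ into $\{T-\varrho\le2r^2\}$ and the $\mathcal O(|\log r|)$ events $\{s<T-\varrho\le2s\}$ with $s=2^kr^2$, $k\ge1$. By the last bound and \eqref{stay}, each part contributes at most $Cr^{1-6\kappa}$. Since $\kappa$ is arbitrary, the lemma follows. \qed

\end{document}
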